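\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\fP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert_\infty}

\title{Sharp transition probabilities for stochastic resonance\\ in stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

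\begin{document}
\maketitle

\begin{abstract}
We study slowly forced reaction--diffusion equations with space-time white noise on the one-dimensional torus, near an avoided transcritical bifurcation. Let $P$ be the probability that no transition occurs. We prove that $\log P$ is asymptotically equal to its counterpart for a scalar SDE, uniformly in the forcing frequency $\eps$, the noise intensity $\sigma$ and the gap parameter $\delta$, with no relation imposed between these three small parameters. For strong noise, $-\log P$ is equivalent to an identified constant times $\sigma^{4/3}/\eps$. This removes the logarithmic loss and the additive error term from the bound of Berglund and Nader, and gives the matching lower bound. We also obtain the limit of $P$ for critical noise, the exact exponent for weak noise, and the location and profile of the threshold, which lies at $\sigma^2\sim\frac83\delta^{3/2}/\log(\delta/\eps)$ when $\delta\gg\eps$.
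\end{abstract}

\leftline{\small 2020 {\it Mathematical Subject Classification.\/} 60H15, 60F10 (primary), 34F15, 37H20 (secondary)}

\section{Introduction}

A periodic force that is too weak to push a bistable system from one stable state to the other can still set the timing of the jumps caused by noise. This effect, called stochastic resonance, is especially pronounced when the force almost removes the potential barrier once per period. A standard example is the Allen--Cahn equation on a circle,
\begin{equation}\label{eq:AC}
 \dd\phi=\bigl[\Delta\phi+\phi-\phi^3+A\cos(\eps t)\bigr]\dd t+\sigma\dd W(t,x)\;,
 \qquad A=\tfrac{2}{3\sqrt3}-\delta\;,
\end{equation}
with $\eps$, $\sigma$ and $\delta$ small. The quality of the synchronisation is measured by the probability $P$ that the system fails to jump while the barrier is low.

This probability was estimated by Berglund and Gentz~\cite{BG} for scalar stochastic differential equations (SDEs), and by Berglund and Nader~\cite{BN} for stochastic partial differential equations (SPDEs) such as~\eqref{eq:AC}. The bounds of~\cite[Section~2.4]{BN} read
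\begin{align}
 1-P&\le C(\eps)\exp\Bigl\{-\kappa\frac{(\delta\vee\eps)^{3/2}\wedge\eps^{2\nu}}{\sigma^2}\Bigr\}
 &&\text{if }\sigma\ll(\delta\vee\eps)^{3/4}\;,\label{eq:BNweak}\\
 P&\le\frac32\exp\Bigl\{-\frac{\kappa\sigma^{4/3}}{\eps\log(\sigma^{-1})}\Bigr\}
 +\cO\Bigl(\frac{\sigma^{4/3}}{\eps^2}\e^{-\kappa/\sigma^{4/3}}\Bigr)
 &&\text{if }\sigma\ge(\delta\vee\eps)^{3/4}\;,\label{eq:BNstrong}
\end{align}
where $\nu>0$ is arbitrary and $\kappa>0$ is unspecified. They are one-sided, and lose their content as $\eps\to0$ with $\sigma$ fixed. We know of no later improvement. The sequel~\cite{BN2} treats stable branches and a pitchfork bifurcation on the two-dimensional torus, while the precise results of~\cite{HI,B21} concern scalar equations whose barrier stays of order one.

More is known at a formal level for finite-dimensional systems. Ryvkine, Dykman and Golding~\cite{RDG} described the weak-noise exponent by a variational problem for a Riccati normal form, and Dykman and Ryvkine~\cite{DR} found the scaling of the prefactor. Ritchie, Karabacak and Sieber~\cite{RKS} computed and approximated the escape probability for that normal form. Rigorous results on related Riccati diffusions come from the theory of random Schr\"odinger operators~\cite{McK,RRV}. In particular, Allez and Dumaz~\cite{AD} proved a Gumbel law for a drift that depends linearly on time.

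In the present work we determine the asymptotics of $P$ for the SPDE.
\begin{itemize}
\item Theorem~\ref{thm:main} shows that $\log P$ agrees with its scalar counterpart up to a relative error of order $\sqrt{\delta\vee\eps}\vee\sigma^{2/3}$, for all small $\eps,\sigma,\delta$. It also replaces~\eqref{eq:BNweak} and~\eqref{eq:BNstrong} by a single two-sided bound.
\item Theorem~\ref{thm:strong} gives $-\log P\sim\mathrm{const}\cdot\sigma^{4/3}/\eps$ for strong noise, and identifies the constant.
\item Theorem~\ref{thm:crit} gives the limit of $P$ when $\sigma\asymp\eps^{3/4}$ and $\delta=\cO(\eps)$.
\item Theorem~\ref{thm:weak} gives the exact exponent for weak noise, and the prefactor when the forcing is slow enough. Corollary~\ref{cor:threshold} deduces the position and the profile of the threshold.
\end{itemize}

As in~\cite{BN}, we split the field into its spatial mean and an oscillating part. There are then two obstacles. First, a uniform bound on the oscillating part is too crude to preserve prefactors. We instead absorb its effect into the Brownian motion driving the mean, by a quantile coupling of the kind used in~\cite{KMT}. This only costs a change of order $\sigma^2$ in the drift. Second, $P$ can be much smaller than the probability that this coupling fails. We therefore use the coupling only on short time windows, and show that $\log P$ is almost additive over windows. This rests on the Harris inequality and on a nonlinear analogue of the IMS localisation formula~\cite{CFKS}.

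Section~\ref{sec:results} states and discusses the results. Section~\ref{sec:scalar} analyses a scalar reference equation, and Section~\ref{sec:spde} transfers the analysis to the SPDE. Appendix~\ref{app} lists the Gaussian inequalities we need.

\subsection*{Notations}
We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, $a_+=a\vee0$, and $|J|$ for the length of an interval. The standard normal distribution function is $\Phi$. The positive constants $c,C$ may change from line to line. They, and the constants implied by $\cO$ and $\asymp$, do not depend on $\eps,\sigma,\delta$. Limits are taken along arbitrary sequences with $(\eps,\sigma,\delta)\to0$. Then $X\sim Y$ means $X/Y\to1$, and $X\ll Y$ means $X/Y\to0$.

\section{Main results}\label{sec:results}

\subsection{The set-up}

In slow time, the equation we consider on $\T=\R/\mathbb Z$ is
\begin{equation}\label{eq:SPDE}
 \dd\phi(t,x)=\frac1\eps\bigl[\Delta\phi(t,x)+f(t,\phi(t,x))\bigr]\dd t+\frac{\sigma}{\sqrt\eps}\dd W(t,x)\;,
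\end{equation}
where $\eps,\sigma>0$ and $W$ is a cylindrical Wiener process on $L^2(\T)$. The drift $f\in\cC^3([-1,1]\times\R)$ may depend on the parameters, but the constants $c_0,C_0>0$ below are fixed.

\begin{assumption}[Avoided bifurcation]\label{ass:local}
We have $f(t,y)=\delta+t^2-y^2+b(t,y)$ with $\delta\ge0$. The function $b$ and its derivatives up to order two vanish at the origin, and its third derivatives are bounded by $C_0$ on $[-1,1]^2$.
\end{assumption}

\begin{assumption}[Global behaviour]\label{ass:global}
The function $yf(t,y)/(1+y^2)$ is bounded above, and
\begin{equation}\label{eq:above}
 f(t,y)\le\delta+C_0|t|-c_0(y\wedge y^2)\qquad\text{for }y\ge0,\ |t|\le c_0\;.
\end{equation}
\end{assumption}

Assumption~\ref{ass:local} is \cite[Assumption~2.7]{BN}, after a scaling of $t$, $x$ and $\phi$ that normalises the length of the torus and the two quadratic coefficients. Given the growth conditions of~\cite{BN}, Assumption~\ref{ass:global} only says that there is no further equilibrium above the bifurcation point. This holds in bistable situations such as~\eqref{eq:AC}. Moreover, \eqref{eq:above} can be dropped if $\eps\ge\sigma^3$, see Remark~\ref{rem:drop}.

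Fix a sufficiently small $d>0$, and then a sufficiently small $T_0\in(0,d/10]$. We start~\eqref{eq:SPDE} at time $-T_0$ from a constant $y_0\in[0,d/4]$, which includes the initial condition used in~\cite{BN}. Set
\[
 \phi_0(t)=\int_\T\phi(t,x)\dd x\;,\qquad
 \tau=\inf\{t\ge-T_0\colon\phi_0(t)\le-d\}\;,\qquad P=\fP\{\tau>T_0\}\;.
\]
Let $P^\circ$ be the same probability for the scalar equation $\dd Y=\eps^{-1}f(t,Y)\dd t+\sigma\eps^{-1/2}\dd B$, where $B$ is a standard Brownian motion. The relevant combinations of parameters are
\[
 \ell=\bigl(\delta\vee\eps\vee\sigma^{4/3}\bigr)^{1/2}\;,\qquad
 N=\frac{\ell^2}{\eps}\ge1\;,\qquad \beta=\frac{\ell^3}{\sigma^2}\ge1\;.
\]
Here $\ell$ is the size of the bifurcation region, $N$ counts the relaxation times spent in it, and $\beta$ compares the effective barrier with the noise.

\subsection{Reduction to the scalar equation}

\begin{theorem}[Uniform reduction]\label{thm:main}
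There exists $\ell_0>0$ such that, whenever $\ell\le\ell_0$,
\begin{equation}\label{eq:reduction}
 \log P=\bigl(1+\cO(\ell)\bigr)\log P^\circ
\end{equation}
and
\begin{equation}\label{eq:rough}
 cN\e^{-C\beta}\le-\log P\le CN\e^{-c\beta}\;.
\end{equation}
\end{theorem}

Relation~\eqref{eq:reduction} implies $1-P=(1+\cO(\ell))(1-P^\circ)$. The two transition probabilities thus have the same prefactor, however small they are.

\subsection{The three regimes}

Every sequence of parameters tending to zero has a subsequence covered by one of the next three theorems.

Solutions of $\dd Y=(a-Y^2)\dd s+\dd B$ explode to $-\infty$ in finite time. Let
\begin{equation}\label{eq:lambda}
 \lambda(a)=-\lim_{T\to\infty}\frac1T\log\sup_{y\in\R}\fP^{y}\{Y\text{ does not explode in }[0,T]\}
\end{equation}
be the principal decay rate of this diffusion. We will see that $\lambda$ is positive and convex, and that $\lambda(a)\sim\pi^{-1}\sqrt a\,\e^{-8a^{3/2}/3}$ as $a\to\infty$.

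\begin{theorem}[Strong noise]\label{thm:strong}
If $\sigma^{4/3}/\eps\to\infty$ and $\delta/\sigma^{4/3}\to a<\infty$, then for every $u\in\R$,
\[
 -\log P\sim\frac{\sigma^{4/3}}{\eps}\int_{-\infty}^\infty\lambda(a+v^2)\dd v\;,\qquad
 -\log\fP\{\tau>\sigma^{2/3}u\}\sim\frac{\sigma^{4/3}}{\eps}\int_{-\infty}^u\lambda(a+v^2)\dd v\;.
\]
\end{theorem}

For $a>-1$ and a two-sided Brownian motion $B$, define
\[
 Q_a(\psi)=\int_\R\bigl[\psi'^2+(a+r^2)\psi^2\bigr]\dd r\;,\qquad
 \Xi_a=\sup_{\psi}\frac{-\int\psi^2\dd B}{Q_a(\psi)}\;,\qquad
 S(a)=\inf_\psi\frac{Q_a(\psi)^2}{2\int\psi^4\dd r}\;.
\]
Here $\psi$ ranges over the non-zero compactly supported functions in $H^1(\R)$, and $-\int\psi^2\dd B$ stands for $2\int\psi\psi'B\dd r$. The inequality $\rho\,\Xi_a\le1$ says that the random harmonic oscillator $-\partial_r^2+r^2+a+\rho\dot B$ is non-negative.

\begin{theorem}[Critical noise]\label{thm:crit}
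If $\delta/\eps\to a<\infty$ and $\sigma\eps^{-3/4}\to\rho_0\in(0,\infty)$, then
\[
 P\to\fP\{\rho_0\,\Xi_a\le1\}\in(0,1)\;.
\]
\end{theorem}

Let $H(t)=\int_{-d}^df(t,y)_+\dd y$ be the height of the potential barrier, and $H_*=\min_{|t|\le T_0}H(t)$. Then $H_*\sim\frac43\delta^{3/2}$ as $\delta\downarrow0$.

\begin{theorem}[Weak noise]\label{thm:weak}
If $\sigma\ll(\delta\vee\eps)^{3/4}$, that is, if $\beta\to\infty$, then
\begin{equation}\label{eq:weak}
 -\log P=N\exp\Bigl\{-(1+o(1))\frac{\eps^{3/2}}{\sigma^2}S\Bigl(\frac\delta\eps\Bigr)\Bigr\}\;.
\end{equation}
The function $S$ is continuous and positive, and $S(a)\sim\frac83a^{3/2}$ as $a\to\infty$. If in addition $N\gg\beta^{3/2}$, then
\begin{equation}\label{eq:Kramers}
 -\log P\sim\frac{\sigma\delta^{1/4}}{2\sqrt\pi\,\eps}\,\e^{-2H_*/\sigma^2}\;.
\end{equation}
\end{theorem}

When $\delta=\cO(\eps)$, the probability $P$ therefore passes gradually from $1$ to $0$ on the scale $\sigma\asymp\eps^{3/4}$. When $\delta\gg\eps$, the passage is abrupt.

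\begin{cor}[Threshold]\label{cor:threshold}
Assume $\delta/\eps\to\infty$, and let $\sigma_{\rm c}^2=\frac83\delta^{3/2}/\log(\delta/\eps)$. Then $P\to1$ if $\limsup\sigma/\sigma_{\rm c}<1$, and $P\to0$ if $\liminf\sigma/\sigma_{\rm c}>1$. Furthermore,
\[
 \frac{2H_*}{\sigma^2}-\log\frac\delta\eps+\frac12\log\log\frac\delta\eps\to w\in\R
 \qquad\text{implies}\qquad
 P\to\exp\Bigl\{-\sqrt{\tfrac{2}{3\pi}}\,\e^{-w}\Bigr\}\;.
\]
\end{cor}

\subsection{Discussion}

For $\sigma\ge(\delta\vee\eps)^{3/4}$ we have $\beta=1$, and~\eqref{eq:rough} becomes
\[
 \e^{-C\sigma^{4/3}/\eps}\le P\le\e^{-c\sigma^{4/3}/\eps}\;.
\]
Thus neither the logarithm nor the second term in~\eqref{eq:BNstrong} is needed, and the resulting order is optimal. In~\cite[Theorem~2.11]{BN} the process is started inside the bifurcation region. Propositions~\ref{prop:scalar} and~\ref{prop:long} also allow this: for a start at time $\sigma^{2/3}u'$ from any continuous function bounded above by $d/4$, the upper bound on $\fP\{\tau>\sigma^{2/3}u\}$ in Theorem~\ref{thm:strong} holds with the integral taken over $[u',u]$.

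For weak noise, the cut-off $\eps^{2\nu}$ in~\eqref{eq:BNweak} disappears. On the other hand, a prefactor depending on $\eps$ is really present. By Corollary~\ref{cor:threshold}, it lowers the critical noise intensity from $(\delta\vee\eps)^{3/4}$ by a factor of order $\sqrt{\log(2+\delta/\eps)}$.

One quantity is not made explicit here. When $\beta\to\infty$ and $N=\cO(\beta^{3/2})$, we show that the prefactor of $1-P$ is that of the scalar equation, but we do not compute it. We also leave open the renormalised equation on the two-dimensional torus, for which the pointwise concavity used in Lemma~\ref{lem:glue} is not available.

\section{Proofs: the scalar equation}\label{sec:scalar}

In the proofs, $\ell$ is small, and we allow $\delta\ge-\eps/2$ except in the proof of~\eqref{eq:reduction}. We use the fast time $s=t/\eps$, which ranges over $I=[s_-,s_+]$ with $s_\pm=\pm T_0/\eps$.

Let $\chi$ be smooth, equal to $1$ on $[-3,3]$ and supported in $[-4,4]$, and put
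\[
 g(t,y)=\delta+t^2-y^2+\chi(y/d)\,b(t,y)\;.
\]
Thus $g=f$ for $|y|\le3d$. For $|t|\le d$, the derivatives of order $j\le2$ of the last term are $\cO((|t|+|y|)^{3-j})$, uniformly in $d$. For small $d$, and all $|t|\le d$ and $y\in\R$, we therefore have
\begin{equation}\label{eq:g}
 |g-(\delta+t^2-y^2)|\le\tfrac1{10}(t^2+y^2)\;,\qquad
 -3\le\partial_y^2g\le-\tfrac32\;,\qquad |\partial_tg|\le C(|t|+y^2)\;.
\end{equation}
Moreover, $\ell^{-2}[g(\ell v,\ell y)-\delta]\to v^2-y^2$ in $\cC^2_{\rm loc}$. Our reference equation contains an additional constant $h$, and reads
\begin{equation}\label{eq:SDEh}
 \dd Y=[g(\eps s,Y)+h]\dd s+\sigma\dd B\;.
\end{equation}

All equations are solved path by path. Subtracting $\sigma B$, or the continuous stochastic convolution $Z$ in the case of an SPDE~\cite{DPZ}, leaves a deterministic equation with a locally Lipschitz nonlinearity. A \emph{subsolution} solves the same equation with an extra bounded non-positive forcing term, and a supersolution with a non-negative one. By the comparison principle, a subsolution starting below a supersolution stays below it.

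\subsection{Gluing time windows}

\begin{lemma}[Gluing]\label{lem:glue}
Let a compact interval $J$ be covered by finitely many closed subintervals $J_k$. Let $\theta_k$ be Lipschitz functions on $J$, vanishing outside $J_k$, with $\sum_k\theta_k^2=1$. Suppose that $\phi^k$ solves $\dd\phi=[\Delta\phi+F(s,\phi)]\dd s+\sigma\dd W$ on $J_k$, and that all $\phi^k$ take their values in an interval on which $\partial_y^2F\le-1$. Then $\psi=\sum_k\theta_k^2\phi^k$ is a subsolution on $J$ for the drift $F+2\norm{\sum_k\theta_k'^2}$. The same holds for scalar equations.
\end{lemma}

\begin{proof}
We have $\psi-Z=\sum\theta_k^2(\phi^k-Z)$ and $\sum\theta_k\theta_k'=0$. Hence
\[
 (\partial_s-\Delta)(\psi-Z)=\sum\theta_k^2F(s,\phi^k)+2\sum\theta_k\theta_k'(\phi^k-\psi)\;.
\]
By concavity, the first term is at most $F(s,\psi)-\frac12\sum\theta_k^2(\phi^k-\psi)^2$. The second is at most $\frac12\sum\theta_k^2(\phi^k-\psi)^2+2\sum\theta_k'^2$.
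\end{proof}

If consecutive intervals have overlaps of length $R$, with disjoint interiors, we take a sine and a cosine on each overlap. The added drift is then $\pi^2/(2R^2)\le5R^{-2}$.

Call $G(s,y)$ \emph{admissible} if $G$, $\partial_yG$ and $\partial_y^2G$ are continuous and $\partial_y^2G\le-1$. Let $\cN[G](J)$ be the event that $\dd Y=G(s,Y)\dd s+\sigma\dd B$ has a finite solution on the whole of the compact interval $J$, for some initial value. Since $G$ is bounded above, the existence of a subsolution is sufficient. Set
\[
 \Lambda[G](J)=-\log\fP\bigl(\cN[G](J)\bigr)\;,\qquad\Lambda[G](\emptyset)=0\;.
\]
For~\eqref{eq:SDEh} we write $\cN(J,h)$ and $\Lambda(J,h)$.

The event $\cN[G](J)$ is a non-empty open set of paths, so $\Lambda[G](J)$ is finite. It is non-decreasing in $J$ and non-increasing in $G$. Convex combinations of solutions are subsolutions, so the set of pairs $(B,h)$ for which $\cN[G+h](J)$ holds is convex. By Lemma~\ref{lem:Ehrhard}, $h\mapsto\Lambda[G+h](J)$ is convex.

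\begin{lemma}[Almost additivity]\label{lem:add}
For admissible $G$ and $T\ge2R>0$,
\begin{equation}\label{eq:add}
 (T-R)\,\Lambda[G+5R^{-2}](J)\le\int_\R\Lambda[G]\bigl(J\cap[u,u+T]\bigr)\dd u\le T\Lambda[G](J)\;.
\end{equation}
\end{lemma}

\begin{proof}
Write $J_u=J\cap[u,u+T]$. Independence of increments shows that $\Lambda[G]$ is superadditive, so $\sum_{k\in\mathbb Z}\Lambda[G](J_{u+kT})\le\Lambda[G](J)$. Integrating over $u\in[0,T]$ gives the second inequality. The events $\cN[G](J_u)$ are increasing in the noise. Lemmas~\ref{lem:glue} and~\ref{lem:Harris} thus yield $\Lambda[G+5R^{-2}](J)\le\sum_k\Lambda[G](J_{u+k(T-R)})$. Integrating over $u\in[0,T-R]$ gives the first inequality.
\end{proof}

\begin{lemma}[Interior bound]\label{lem:apriori}
Let $D>0$, and let $Y$ be a solution on $[s-1/D,s+1/D]$. If $G\le D^2-y^2/2$ and $\sigma|B-B(s)|\le D$ on this interval, then $|Y(s)|<8D$.
\end{lemma}

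\begin{proof}
The function $U=Y-\sigma(B-B(s))$ satisfies $U'\le\frac32D^2-\frac14U^2$. Hence $(1/U)'\ge\frac18$ wherever $|U|\ge8D$. If $U(s)\le-8D$, then $U$ explodes within time $1/D$. If $U(s)\ge8D$, the same happens backwards in time.
\end{proof}

By the reflection principle, the probability that $\sigma B$ oscillates by more than $D$ on some subinterval of $J$ of length $1/D$ is at most
\begin{equation}\label{eq:osc}
 C(1+D|J|)\,\e^{-cD^3/\sigma^2}\;.
\end{equation}

\subsection{Frozen drift}

Let $G$ be admissible and independent of time. By superadditivity, $T^{-1}\Lambda[G]([0,T])$ converges to its supremum, which we call $\lambda[G]$. Letting $|J|\to\infty$ in~\eqref{eq:add}, we get
\begin{equation}\label{eq:frozen}
 \Lambda[G]([0,T])\le T\lambda[G]\quad(T>0)\;,\qquad
 \Lambda[G-5R^{-2}]([0,T])\ge(T-R)\lambda[G]\quad(T\ge2R)\;.
\end{equation}
In particular, $\lambda[G]<\infty$. The classical formula for the mean explosion time from $+\infty$ reads
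\[
 \cT[G]:=\int_0^\infty\e^{-\Lambda[G]([0,T])}\dd T
 =\frac{2}{\sigma^2}\iint_{y<y'}\exp\Bigl\{\frac2{\sigma^2}\int_y^{y'}G\Bigr\}\dd y\dd y'<\infty\;.
\]
Inserting~\eqref{eq:frozen} in the first integral gives
\begin{equation}\label{eq:mean}
 \cT[G-5R^{-2}]-2R\le1/\lambda[G]\le\cT[G]\;.
\end{equation}
For $\sigma=1$, the rate $\lambda[a-y^2]$ is the number $\lambda(a)$ in~\eqref{eq:lambda}. It is therefore finite, positive and convex in $a$, and hence continuous.

\begin{lemma}\label{lem:rate}
Consider a sequence of time-independent admissible drifts $G$, and of arbitrary numbers $\ell,\sigma>0$, such that $\hat G(y)=\ell^{-2}G(\ell y)\to\alpha-y^2$ in $\cC^1_{\rm loc}$. Let $\beta=\ell^3/\sigma^2$.
\begin{enumerate}
\item[(a)] If $\beta=1$, then $\lambda[G]\sim\ell\lambda(\alpha)$.
\item[(b)] If $\beta\to\infty$ and $\alpha>0$, then $\lambda[G]\sim\pi^{-1}\ell\sqrt\alpha\,\exp\{-2\sigma^{-2}\int G_+\}$.
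\end{enumerate}
\end{lemma}

\begin{proof}
Since $\hat G'(\pm1)\to\mp2$ and $\hat G''\le-1$, we eventually have $\hat G\le C-y^2/2$.

(a) By scaling we may take $\ell=\sigma=1$. Fix $T\ge2R$. Off an event of arbitrarily small probability, Lemma~\ref{lem:apriori} confines solutions defined on $[-1,T+1]$ to a fixed compact set during $[0,T]$, for all the drifts below. On that set, $|G-(\alpha-y^2)|\le R^{-2}$ eventually. By comparison,
\begin{align*}
 \limsup\Lambda[G-5R^{-2}]([0,T])&\le\Lambda[\alpha-6R^{-2}-y^2]([-1,T+1])\;,\\
 \liminf\Lambda[G]([-1,T+1])&\ge\Lambda[\alpha+R^{-2}-y^2]([0,T])\;.
\end{align*}
By~\eqref{eq:frozen}, all limit points of $\lambda[G]$ lie between $\frac{T-R}{T+2}\lambda(\alpha+6R^{-2})$ and $\frac{T+2}{T-R}\lambda(\alpha-6R^{-2})$. Now let $T\to\infty$, and then $R\to\infty$.

(b) We have $\cT[G]=2\beta\ell^{-1}\iint_{y<y'}\e^{2\beta E}$, with $E(y,y')=\int_y^{y'}\hat G$. The maximum of $E$ is $\int\hat G_+$. It is attained at the pair of zeros of $\hat G$, where the Hessian tends to $-2\sqrt\alpha$ times the identity. Outside any fixed neighbourhood of this point, $E$ stays below its maximum by a fixed amount, and $\iint_{y<y'}\e^{2E}$ is bounded. Laplace's method thus gives
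\[
 \cT[G]\sim\frac{\pi}{\ell\sqrt\alpha}\exp\Bigl\{2\beta\int\hat G_+\Bigr\}\;.
\]
Take $R=\beta/\ell$. Subtracting $5R^{-2}$ from $G$ changes the exponent by $\cO(1/\beta)$, and $R\ll\cT[G]$. The claim follows from~\eqref{eq:mean}.
\end{proof}

Part (b), with $\sigma=1$ and $\ell=\sqrt a$, gives the asymptotics of $\lambda(a)$ stated after~\eqref{eq:lambda}. By scaling, it follows that
\begin{equation}\label{eq:F}
 \lambda[\alpha-2y^2]=(2\sigma)^{2/3}\lambda\bigl(2\alpha(2\sigma)^{-4/3}\bigr)
 \le C\sigma^{2/3}\e^{-c\alpha_+^{3/2}/\sigma^2}\qquad\text{for }\alpha\ge-\sigma^{4/3}\;.
\end{equation}

\subsection{The random harmonic oscillator}

Since $Q_0(\psi)\ge\int\psi^2$, the forms $Q_a$ with $a>-1$ are all equivalent to $Q_1$, and $Q_{a'}/Q_a\to1$ uniformly as $a'\to a$. Hence $\Xi_{a'}/\Xi_a\to1$ uniformly, and $S$ is continuous. Sobolev's inequality shows that $S>0$. Rescaling $r$ by $\sqrt a$, we see that as $a\to\infty$,
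\[
 a^{-3/2}S(a)=\inf_\psi\frac{\bigl(\int\psi'^2+(1+r^2/a^2)\psi^2\bigr)^2}{2\int\psi^4}
 \ \downarrow\ \inf_\psi\frac{\bigl(\int\psi'^2+\psi^2\bigr)^2}{2\int\psi^4}=\frac83\;.
\]
The last equality is the sharp inequality of Sz.-Nagy~\cite{Nagy}, whose extremiser is $1/\cosh$.

The Cauchy--Schwarz inequality gives $\Xi_a\le C_a\sup_r|B(r)|/\sqrt{1+r^2}$. Thus $\Xi_a$ is finite, and $0<\fP\{\Xi_a\le z\}<1$ for all $z>0$. By Lemma~\ref{lem:Ehrhard}, this distribution function is log-concave, hence continuous on $(0,\infty)$.

Let $\Xi_a^L$ and $S^L(a)$ be defined using only functions supported in $[-L,L]$. Then $\Xi^L_a\uparrow\Xi_a$ and $S^L(a)\downarrow S(a)$ as $L\to\infty$. As $\int\psi^2\dd B$ has variance $\int\psi^4$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:tail}
 \lim_{z\to\infty}z^{-2}\log\fP\{\Xi_a^L>z\}=-S^L(a)\;,\qquad0<L\le\infty\;.
\end{equation}

Finally, we recall the Riccati correspondence~\cite{McK,RRV}. Let $\cN_a^L$ be the event that $\dd Y=(a+r^2-Y^2)\dd r+\rho\dd B$ has a solution on $[-L,L]$. Then
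\begin{equation}\label{eq:Riccati}
 \{\rho\,\Xi_a^L<1\}\subset\cN_a^L\subset\{\rho\,\Xi_a^L\le1\}\;.
\end{equation}
Indeed, if $Y$ is a solution, then $Q_a(\psi)+\rho\int\psi^2\dd B=\int(\psi'-Y\psi)^2\ge0$ for $\psi$ supported in $[-L,L]$. Conversely, let $\rho\,\Xi_a^L<1$, and solve $\psi''=(a+r^2+\rho\dot B)\psi$ with $\psi(-L)=0$ and $\psi'(-L)=1$. This solution has no zero in $(-L,L]$, since otherwise its restriction up to that zero would make the quadratic form vanish. A nearby solution is then positive on $[-L,L]$, and its logarithmic derivative solves the Riccati equation.

\subsection{Slowly varying drift}

\begin{prop}\label{prop:scalar}
Let $h=o(\ell^2)$. The assertions on $P$ in Theorems~\ref{thm:strong}--\ref{thm:weak} hold with $\e^{-\Lambda(I,h)}$ in place of $P$, provided $h=o(\ell^2/\beta)$ in the case of~\eqref{eq:Kramers}. In the setting of Theorem~\ref{thm:strong}, if $J\subset I$ and the endpoints of $\eps\sigma^{-2/3}J$ tend to $u'<u$ in $[-\infty,\infty]$, then
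\begin{equation}\label{eq:strongJ}
 \Lambda(J,h)\sim\frac{\sigma^{4/3}}\eps\int_{u'}^u\lambda(a+v^2)\dd v\;.
\end{equation}
\end{prop}

\begin{proof}
Passing to subsequences, we may assume that $N$ is bounded or tends to infinity, and likewise for $\beta$.

\smallskip\noindent\emph{Case 1: $N$ is bounded.} Then $\eps\asymp\ell^2$, and we may assume $\delta/\eps\to a\ge-\frac12$. Put $\rho=\sigma\eps^{-3/4}$, so that $\beta\asymp\rho^{-2}$, and fix $-1<a_-<a<a_+$. Multiplying time by $\sqrt\eps$ and dividing the solution by $\sqrt\eps$ turns the equations with drifts
\[
 G_\pm=\eps a_\pm+(\eps s)^2-y^2
\]
into the Riccati equations appearing in~\eqref{eq:Riccati}.

Let $D=\ell^{3/4}$, $R=D/(8\eps)$ and $J_j=[-jR,jR]$. Then $R\ge1/D$, $\sqrt\eps R\to\infty$, and $h'=h-5R^{-2}=o(\eps)$. Put $\omega=C\eps^{-1}\e^{-cD^3/\sigma^2}$. Since $D^3/\sigma^2=\beta\ell^{-3/4}$, we have $\beta^{-1}\log\omega\to-\infty$.

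By Lemma~\ref{lem:apriori} and~\eqref{eq:osc}, off an event of probability at most $\omega$, any solution on $J_3$ with drift $g+h$ or $G_-$ is bounded by $8D$ on $J_2$. In that region the cubic remainder in $g$ is $\cO(D^3)=o(\eps)$. Off the exceptional event, we thus have
\[
 \cN(I,h)\subset\cN[G_+](J_2)\;,\qquad\cN[G_-](J_3)\subset\cN(J_2,h')\;.
\]
On each of the two components $J'$ of $\overline{I\setminus J_1}$, we have $g+h'\ge cD^2-2y^2$. Hence $\Lambda(J',h')\le\omega$, by~\eqref{eq:frozen} and~\eqref{eq:F}. We glue these components to $J_2$ by Lemma~\ref{lem:glue}, and apply~\eqref{eq:Riccati}. For any fixed $L$, this eventually gives
\[
 \fP\{\rho\,\Xi_{a_-}<1\}-3\omega\le\e^{-\Lambda(I,h)}\le\fP\{\rho\,\Xi^L_{a_+}\le1\}+\omega\;.
\]
Pass to the limit, using~\eqref{eq:tail} if $\rho\to0$, and then let $L\to\infty$ and $a_\pm\to a$. We obtain the limit in Theorem~\ref{thm:crit} if $\rho\to\rho_0>0$, and~\eqref{eq:weak} if $\rho\to0$.

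\smallskip\noindent\emph{Case 2: $N\to\infty$.} Put
\[
 R=N^{1/3}/\ell\;,\qquad T=kR\;,\qquad\eta=CkN^{-2/3}+|h|/\ell^2\;.
\]
Here $k\to\infty$ so slowly that $\eta\to0$, and that $\eta\beta\to0$ in the setting of~\eqref{eq:Kramers}. Define the frozen drifts
\[
 G_t^\pm(y)=g(t,y)\pm\eta(\ell^2+t^2+y^2)\;.
\]
Since $\eps T=k\ell N^{-2/3}$ and $R^{-2}=\ell^2N^{-2/3}$, the bound on $\partial_tg$ in~\eqref{eq:g} shows that, for $C$ large enough,
\[
 G_t^-+5R^{-2}\le g(t',\cdot)+h\le G_t^+-5R^{-2}\qquad\text{if }|t-t'|\le\eps T\;.
\]
Let $J=[s_1,s_2]\subset I$ and $J_u=J\cap[u,u+T]$. By~\eqref{eq:frozen}, we have $\Lambda(J_u,h-5R^{-2})\le|J_u|\lambda[G^-_{\eps s}]$ for every $s\in J_u$, and we may average this bound over $s\in J_u$. If $|J_u|=T$, then also $\Lambda(J_u,h)\ge(T-R)\lambda[G^+_{\eps u}]$. Integrating over $u$ and using~\eqref{eq:add}, we find
\begin{equation}\label{eq:adiabatic}
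 \frac{k-1}{k}\int_{s_1}^{s_2-T}\lambda[G_{\eps s}^+]\dd s\le\Lambda(J,h)\le\frac{k}{k-1}\int_{s_1}^{s_2}\lambda[G_{\eps s}^-]\dd s\;.
\end{equation}
Eventually $\ell^2=\delta\vee\sigma^{4/3}$ and $\delta-\eta\ell^2\ge-\sigma^{4/3}$. Thus $G_t^\pm\ge-\sigma^{4/3}+t^2/2-2y^2$, and~\eqref{eq:F} yields
\begin{equation}\label{eq:dom}
 \lambda[G^\pm_t]\le C\sigma^{2/3}\e^{-c|t|^3/\sigma^2}\;.
\end{equation}

If $\delta/\sigma^{4/3}\to a<\infty$, set $t=\sigma^{2/3}v$. Lemma~\ref{lem:rate}(a), at scale $\sigma^{2/3}$, gives $\sigma^{-2/3}\lambda[G_t^\pm]\to\lambda(a+v^2)$. Dominated convergence in~\eqref{eq:adiabatic} proves~\eqref{eq:strongJ}.

If $\beta\to\infty$, then $\ell^2=\delta$, and we set $t=\ell v$. The zeros of $y\mapsto1+v^2-y^2$ are simple, so
\[
 \hat H(v):=\ell^{-3}H(\ell v)\to\tfrac43(1+v^2)^{3/2}\qquad\text{in }\cC^2_{\rm loc}\;.
\]
By~\eqref{eq:g}, $\hat H(v)\ge c(1+v^2)^{3/2}$, so the minimum $H_*$ is attained at some $v=o(1)$. Lemma~\ref{lem:rate}(b) gives, uniformly for $|v|\le v_0$,
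\[
 \lambda[G_{\ell v}^\pm]\sim\frac\ell\pi\sqrt{1+v^2}\,\e^{-2\beta\hat H(v)+\cO(\eta\beta)}\;.
\]
By~\eqref{eq:dom}, the region $|v|>v_0$ contributes at most $CN\e^{-cv_0^3\beta}$ to~\eqref{eq:adiabatic}, which is negligible for large $v_0$. Hence $\Lambda(I,h)=N\e^{-(8/3+o(1))\beta}$. This is~\eqref{eq:weak}, because $\delta/\eps\to\infty$. If $\eta\beta\to0$, then Laplace's method, with $\hat H''\to4$ at the minimum, gives
\[
 \Lambda(I,h)\sim\frac N\pi\sqrt{\frac{\pi}{4\beta}}\,\e^{-2H_*/\sigma^2}
 =\frac{\sigma\delta^{1/4}}{2\sqrt\pi\,\eps}\,\e^{-2H_*/\sigma^2}\;.\qedhere
\]
\end{proof}

For every sequence with $h=o(\ell^2)$, the proposition provides a subsequence along which either both $\beta$ and $\log(\Lambda(I,h)/N)$ are bounded, or $\beta\to\infty$ and $\beta^{-1}\log(\Lambda(I,h)/N)$ has a finite negative limit. Arguing by contradiction, we conclude that for small $\ell$,
\begin{equation}\label{eq:roughL}
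 cN\e^{-C\beta}\le\Lambda(I,h)\le CN\e^{-c\beta}\qquad\text{whenever }|h|\le\ell^{5/2}\;.
\end{equation}

\section{Proofs: the SPDE}\label{sec:spde}

For $|h|\le\ell^2$, we now consider
\begin{equation}\label{eq:SPDEh}
 \dd\phi=[\Delta\phi+f(\eps s,\phi)+h]\dd s+\sigma\dd W\;.
\end{equation}
Its solutions are global, by Assumption~\ref{ass:global} and the maximum principle. Write $\phi=\phi_0+\phi_\perp$ and $W=B+W_\perp$, where the spatial mean $B$ is independent of $W_\perp$. Every argument in this section remains valid if $W_\perp$ is replaced by zero. All bounds on $P$ therefore hold for $P^\circ$ as well.

\subsection{Short time intervals}

\begin{lemma}[Upper barrier]\label{lem:barrier}
There exist $\gamma,c_1>0$ with the following property. For each $J=[s_1,s_2]\subset I$ there is a random variable $M_J\ge0$, depending only on the noise in $J$, such that $\E\,\e^{c_1M_J^2/\sigma^2}\le2(1+|J|)$ and
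\[
 \phi(s,x)\le\tfrac14d+2M_J+\e^{-\gamma(s-s_1)}\max\phi(s_1,\cdot)_+\qquad\text{on }J\times\T\;.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:above}, if $T_0$ and $\ell$ are small, then $f+h\le-\gamma y$ for $y\ge d/4$, with $\gamma=c_0d/8$. Let $\dd Z=(\Delta-\gamma)Z\dd s+\sigma\dd W$ with $Z(s_1)=0$, and let $M_J=\sup_J\norm Z$. This is at most twice the corresponding supremum for the stationary solution. Lemma~\ref{lem:tail}, applied on unit intervals, gives the moment bound. Put $v=d/4+M_J+\e^{-\gamma(s-s_1)}\max\phi(s_1,\cdot)_+$. Then $f(\eps s,v+Z)+h+\gamma Z\le-\gamma v\le v'$, so $v+Z$ is a supersolution.
\end{proof}

\begin{lemma}[Quantile coupling]\label{lem:quantile}
Let $\xi$ be standard normal, and let $\Theta\ge0$ be independent of $\xi$, with $\E\,\e^{c_2\Theta/\sigma^2}\le2$ and $\sigma\le c_2/2$. Put $m=\sigma^2(\log2)/c_2$. Then there is a standard normal variable $\xi'$, which is a function of $(\xi,\Theta)$, such that
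\[
 \sigma\xi-\Theta\ge\sigma\xi'-m\qquad\text{whenever }\sigma\xi'\ge-c_2/2\;.
\]
\end{lemma}

\begin{proof}
The distribution function $F$ of $X=\xi+(m-\Theta)/\sigma$ is continuous and strictly increasing. Hence $\xi'=\Phi^{-1}(F(X))$ is standard normal. Let $z\ge-c_2/(2\sigma)$. Then $\vartheta=\Phi'(z)/\Phi(z)\le1+(-z)_+\le c_2/\sigma$. Concavity of $\log\Phi$ and Jensen's inequality give
\[
 F(z)=\E\,\Phi\Bigl(z+\frac{\Theta-m}\sigma\Bigr)\le\Phi(z)\,\E\,\e^{\vartheta(\Theta-m)/\sigma}
 \le\Phi(z)\bigl(\E\,\e^{c_2(\Theta-m)/\sigma^2}\bigr)^{\vartheta\sigma/c_2}\le\Phi(z)\;.
\]
Taking $z=\xi'$, we get $F(\xi')\le F(X)$, that is, $\xi'\le X$.
\end{proof}

Start~\eqref{eq:SDEh} and~\eqref{eq:SPDEh} from the constant $y$ at the left end of $J\subset I$, and set
\begin{gather*}
 p_J(y,h)=\fP\{Y>-d\text{ on }J\}\;,\qquad q_J(y,h)=\fP\{\phi_0>-d\text{ on }J\}\;,\\
 \tilde q_J(y,h)=\fP\{\phi_0>-d\text{ and }\norm\phi<3d\text{ on }J\}\;.
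\end{gather*}
Note that $p_J(y,h)\le\e^{-\Lambda(J,h)}$.

\begin{prop}\label{prop:short}
There is an $m=C\sigma^2$ such that, for all $y\in[0,d]$ and $|h|\le\ell^2$,
\[
 p_J(y,h-m)-\cE_J\le\tilde q_J(y,h)\le q_J(y,h)\le p_J(y,h)+\cE_J\;,\qquad\cE_J=(1+|J|)\e^{-c/\sigma^2}\;.
\]
\end{prop}

\begin{proof}
We shift time so that $J$ starts at $0$, and omit the time argument of $f$ and $g$. Let $\tau_*$ be the first time at which $\norm\phi=3d$.

\smallskip\noindent\emph{Step 1: the oscillating part.} For integers $n\ge0$, let
\[
 \zeta_n=\sup_{n\le s\le n+1}\Bigl\lVert\sigma\int_n^s\e^{(s-u)\Delta}\dd W_\perp(u)\Bigr\rVert_\infty\;,\qquad
 z(s)=\zeta_{\lfloor s\rfloor}^2\;,\qquad\bar z(s)=\int_0^s\e^{-(s-u)}z(u)\dd u\;.
\]
The $\zeta_n$ are i.i.d.\ and independent of $B$, and $\E\,\e^{c\zeta_n^2/\sigma^2}\le2$ by Lemma~\ref{lem:tail}. If $\Pi$ is the projection on functions of zero mean, then $\norm{\e^{s\Delta}\Pi\psi}\le C_1\e^{-2s}\norm\psi$ for an absolute constant $C_1\ge2$. We take $d$ so small that $|\partial_yf|\le1/C_1$ for $|t|,|y|\le3d$.

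In Duhamel's formula for $\phi_\perp$, split the stochastic integral at integer times, and use $\Pi f(\phi)=\Pi[f(\phi)-f(\phi_0)]$. For $s\le\tau_*$, this gives
\[
 \norm{\phi_\perp(s)}\le\sqrt{z(s)}+w(s)\;,\qquad
 w(s)=\int_0^s\e^{-2(s-u)}\bigl[C\sqrt{z(u)}+\norm{\phi_\perp(u)}\bigr]\dd u\;.
\]
Then $w'\le-w+(C+1)\sqrt z$, so that $w\le(C+1)\sqrt{\bar z}$ by the Cauchy--Schwarz inequality. Hence, for a constant $A$,
\begin{equation}\label{eq:perp}
 2\norm{\phi_\perp}^2\le A(z+\bar z)\qquad\text{up to time }\tau_*\;.
\end{equation}

\smallskip\noindent\emph{Step 2: the mean.} Up to time $\tau_*$, Taylor's formula, \eqref{eq:g} and~\eqref{eq:perp} give
\[
 \dd\phi_0=[g(\phi_0)+h+b_0]\dd s+\sigma\dd B\;,\qquad
 -A(z+\bar z)\le b_0:=\int_\T g(\phi)\dd x-g(\phi_0)\le0\;.
\]
Thus $\phi_0\le Y$. For the opposite bound, put $U=\phi_0-2A\bar z$. By concavity and $|g'(\phi_0)|\le\frac12$, we have $g(U)\le g(\phi_0)+A\bar z$. Since $\bar z'=z-\bar z$, it follows that
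\begin{equation}\label{eq:U}
 \dd U\ge[g(U)+h-3Az]\dd s+\sigma\dd B\;.
\end{equation}
Apply Lemma~\ref{lem:quantile} to $\xi_n=B(n+1)-B(n)$ and $\Theta_n=3A\zeta_n^2$, and define
\[
 \tilde B(s)=B(s)+\int_0^s\bigl(\xi'_{\lfloor u\rfloor}-\xi_{\lfloor u\rfloor}\bigr)\dd u\;.
\]
This process has the same bridges as $B$ on the unit intervals. Its increments $\xi'_n$ are i.i.d.\ standard normal and independent of these bridges. It is therefore a Brownian motion. Let $\tilde Y$ solve~\eqref{eq:SDEh} with $(h-m,\tilde B)$ in place of $(h,B)$, starting from $y$. If $\sigma\xi_n'\ge-c_2/2$ for all $n\le|J|$, then~\eqref{eq:U} makes $U$ a supersolution of this equation, and so
\begin{equation}\label{eq:sandwich}
 \tilde Y\le\phi_0\le Y\qquad\text{on }J\cap[0,\tau_*]\;.
\end{equation}
The comparison is pathwise, so $\tilde B$ need not be adapted.

\smallskip\noindent\emph{Step 3: removing $\tau_*$.} Off an event of probability at most $\cE_J$, we have $\sigma\xi'_n\ge-c_2/2$ and $A\zeta_n^2\le d^2$ for all $n\le|J|$, and $M_J\le d/4$. Then $\phi\le2d$ on $J$ by Lemma~\ref{lem:barrier}, and $\norm{\phi_\perp}\le d$ up to time $\tau_*$ by~\eqref{eq:perp}. Hence $\tau_*\in J$ forces $\phi_0(\tau_*)\le-2d$. Together with~\eqref{eq:sandwich}, this proves the claim.
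\end{proof}

\subsection{Long time intervals}

The error $\cE_J$ may be much larger than the probabilities it accompanies. The next result moves it into the exponent. Put $K=8/d$, let $J^K$ be the closed $K$-neighbourhood of $J$ in $I$, and let $\cE=\eps^{-1}\e^{-c/\sigma^2}$.

\begin{prop}\label{prop:long}
There is an $h_1=C(\sigma^2+\eps^2)$ such that, for all $J=[s_-,s_2]\subset I$,
\begin{equation}\label{eq:long}
 (1-C\sigma^{2/3})\Lambda(J,h_1)-\cE\le-\log q_J(y_0,0)\le(1+C\sigma^{2/3})\Lambda(J^K,-h_1)+\cE\;.
\end{equation}
The first inequality holds for any interval $J\subset I$ and any continuous initial condition bounded above by $d/4$.
\end{prop}

\begin{proof}
Put $R=\sigma^{-1}$ and $T=\sigma^{-5/3}$, and note that $h_1\le\ell^{5/2}$. We claim that
\begin{equation}\label{eq:window}
 \Lambda(J',h)\le C\sigma^{-4/3}\qquad\text{if }J'\subset I,\ |J'|\le2T,\ |h|\le h_1\;.
\end{equation}
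If $\eps\ge\sigma^{4/3}$, this follows from~\eqref{eq:roughL}. Otherwise $g+h\ge-\sigma^{4/3}-2y^2$, and it follows from~\eqref{eq:frozen} and~\eqref{eq:F}. By~\eqref{eq:window}, an additive error $\e^{-c/\sigma^2}$ on $\e^{-\Lambda(J',h)}$ changes its logarithm by at most $\e^{-c/(2\sigma^2)}$. We will use at most $1/\eps$ windows, so such errors add up to at most $\cE$.

\smallskip\noindent\emph{First inequality.} Fix $u$, and let $J_1,\dots,J_n$ be the non-empty intervals of the form $J\cap[u+jT,u+(j+1)T]$, $j\in\mathbb Z$, in increasing order. Let $X_k=\max\phi_+$ at the left end of $J_k$, and let $\mathcal F_k$ be the past at that time. Write $M=M_{J_k}$, and let $\mathcal S_k=\{\phi_0>-d\text{ on }J_k\}$. Since $X_1\le d/4$ and $\e^{-\gamma T}\le\frac14$, Lemma~\ref{lem:barrier} gives
\[
 X_{k+1}\le\tfrac12(X_k\vee d)+2M\qquad\text{for }k<n\;.
\]
With $\kappa=c_1d/32$, set $V_k=1$ if $X_k\le d$, and $V_k=\e^{\kappa X_k/\sigma^2}$ otherwise. Set also $V_{n+1}=1$. We claim that
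\begin{equation}\label{eq:weight}
 \E\bigl[1_{\mathcal S_k}V_{k+1}\bigm|\mathcal F_k\bigr]\le\bigl(q_{J_k}(d,0)+\e^{-c/\sigma^2}\bigr)V_k\;.
\end{equation}

If $X_k\le d$, then $\fP(\mathcal S_k|\mathcal F_k)\le q_{J_k}(d,0)$ by comparison. Moreover, $V_{k+1}\ne1$ requires $M>d/4$, in which case
\[
 \sigma^2\log V_{k+1}\le4\kappa M\le c_1M^2-c_1d^2/32\;.
\]
If $X_k>d$, then
\[
 \sigma^2\log(V_{k+1}/V_k)\le2\kappa M-\kappa d/2\le c_1M^2-\kappa d/4\;.
\]
In both cases, the moment bound in Lemma~\ref{lem:barrier} proves~\eqref{eq:weight}.

Iterating~\eqref{eq:weight} and using Proposition~\ref{prop:short}, we bound the probability that $\phi_0>-d$ on $J$ by $\prod_k(\e^{-\Lambda(J_k,0)}+\e^{-c/\sigma^2})$. Minus its logarithm is thus at least $\sum_k\Lambda(J_k,0)-\cE$. By~\eqref{eq:add}, the average of this sum over $u\in[0,T]$ is at least $(1-R/T)\Lambda(J,5\sigma^2)$.

\smallskip\noindent\emph{Second inequality.} Let $R'=R\wedge T_0/(2\eps)$. We cover $J$ by its intersections with the two \emph{end windows} $[s_-,s_-+R']$ and $[s_+-R',s_+]$, and with the \emph{middle windows}
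\[
 [s_-+K,s_+-K]\cap[u+j(T-R),u+j(T-R)+T]\;,\qquad j\in\mathbb Z\;.
\]
Call the non-empty intersections $J_k$. Choose three functions with derivatives $\cO(1/R')$, whose squares add up to one on $I$, supported in the two end windows and in $[s_-+K,s_+-K]$. Multiply the last one by the sine and cosine cut-offs of the middle windows. This produces functions $\theta_k$ as in Lemma~\ref{lem:glue}, with $2\sum\theta_k'^2\le h_2:=C(\sigma^2+\eps^2)$. We take $h_1\ge h_2+m$.

Define $\underline f$ by $\underline f=f$ for $y\le3d$, extended as a $\cC^2$ function of $y$ with $\partial_y^2\underline f=(\partial_y^2f)\wedge(-1)$ for $y\ge3d$. Then $\underline f\le f$, and $\partial_y^2\underline f\le-1$ on $[-3d,\infty)$. Let $\phi^k$ solve the SPDE with drift $\underline f-h_2$ on $J_k$, starting from $0$ in the end windows and from $d$ in the middle ones. The events
\[
 \mathcal A_k=\{\phi^k_0>-d\text{ and }\phi^k>-3d\text{ on }J_k\}
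\]
are increasing in the noise. If all of them occur, then $\sum\theta_k^2\phi^k$ is a subsolution for the drift $f$, by Lemma~\ref{lem:glue}. It starts from $0\le y_0$, and its mean stays above $-d$. Lemma~\ref{lem:Harris} therefore gives
\[
 q_J(y_0,0)\ge\prod_k\fP(\mathcal A_k)\;.
\]
If $y$ denotes the initial value of $\phi^k$, then Proposition~\ref{prop:short} shows that
\[
 \fP(\mathcal A_k)\ge\tilde q_{J_k}(y,-h_2)\ge p_{J_k}(y,-h_1)-\e^{-c/\sigma^2}\;.
\]

In an end window we have $|t|\ge T_0/2$, so $g-h_1\ge c$ for $|y|\le T_0/4$. A passage from $0$ to $-T_0/4$ then requires $\sigma B$ to oscillate by at least a fixed amount on some unit interval. Hence $p_{J_k}(0,-h_1)\ge1-\e^{-c/\sigma^2}$.

In a middle window we apply Lemma~\ref{lem:apriori} with $D=d/8=1/K$, which is allowed by~\eqref{eq:g} and $T_0\le d/10$. Off an event of probability at most $\e^{-c/\sigma^2}$, any solution on $J_k^K$ stays in $(-d,d)$ on $J_k$, and the solution starting from $d$ lies above it. Hence $p_{J_k}(d,-h_1)\ge\e^{-\Lambda(J_k^K,-h_1)}-\e^{-c/\sigma^2}$.

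We take logarithms and average over $u\in[0,T-R]$. By~\eqref{eq:add},
\[
 -\log q_J(y_0,0)-\cE\le\frac1{T-R}\int_\R\Lambda\bigl(J^K\cap[u-K,u+T+K],-h_1\bigr)\dd u
 \le\frac{T+2K}{T-R}\,\Lambda(J^K,-h_1)\;.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

By~\eqref{eq:roughL} and $\ell\ge\sigma^{2/3}$, we have, for small $\ell$ and $|h|\le h_1$,
\begin{equation}\label{eq:negl}
 \frac{\cE}{\Lambda(I,h)}\le C\ell^{-2}\e^{(C\ell^3-c)/\sigma^2}\le\ell\;.
\end{equation}
Proposition~\ref{prop:long} with $J=I$ thus gives
\begin{equation}\label{eq:final}
 (1-C\ell)\Lambda(I,h_1)\le-\log P\le(1+C\ell)\Lambda(I,-h_1)\;,
\end{equation}
and the same holds for $P^\circ$. Note also that if $N\ge\beta$, then $\eps\le\sigma^2/\ell\le\sigma$, so that
\begin{equation}\label{eq:h1}
 h_1\le C\sigma^2=C\ell\cdot\ell^2/\beta\;.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:strong}--\ref{thm:weak}]
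We always have $h_1=o(\ell^2)$, and~\eqref{eq:h1} gives $h_1=o(\ell^2/\beta)$ when $N\gg\beta^{3/2}$. The assertions on $P$ follow from~\eqref{eq:final} and Proposition~\ref{prop:scalar}. The assertion on $\tau$ follows from~\eqref{eq:long}, \eqref{eq:strongJ} and~\eqref{eq:negl}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Along a subsequence with $\beta$ bounded, we have $\sigma/\sigma_{\rm c}\to\infty$, and $P\to0$ by Theorem~\ref{thm:strong}. If $\beta\to\infty$, then $N=\delta/\eps$, and~\eqref{eq:weak} reads
\[
 \log(-\log P)=\bigl[1-(1+o(1))\sigma_{\rm c}^2/\sigma^2\bigr]\log N\;.
\]
This proves the first claim. In the second, $\beta\sim\frac38\log N$, so~\eqref{eq:Kramers} applies. Its prefactor is $N/(2\sqrt{\pi\beta})\sim N\sqrt{2/(3\pi\log N)}$, which gives the stated limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds~\eqref{eq:rough} follow from~\eqref{eq:final} and~\eqref{eq:roughL}, for all $\delta\ge-\eps/2$.

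Now let $\delta\ge0$. If~\eqref{eq:reduction} fails, there is a sequence of parameters with $\ell\to0$ and
\begin{equation}\label{eq:contra}
 |\log P/\log P^\circ-1|\ge k\ell\;,\qquad k\to\infty\;.
\end{equation}
Decreasing $k$ and taking a subsequence, we may assume that $k\le1/\ell$, and that one of the following two cases occurs.

\smallskip\noindent\emph{Case 1: $N\gg\beta^{3/2}$.} Put $h_0=\ell^2/(\beta\sqrt k)$. Proposition~\ref{prop:scalar} gives $\Lambda(I,-h_0)\sim\Lambda(I,0)$, and~\eqref{eq:h1} gives $h_1/h_0\le C\ell\sqrt k\to0$. Since $\Lambda(I,\cdot)$ is convex and non-increasing,
\[
 |\Lambda(I,\pm h_1)-\Lambda(I,0)|\le\frac{h_1}{h_0}\bigl[\Lambda(I,-h_0)-\Lambda(I,0)\bigr]\le C\ell\sqrt k\,\Lambda(I,0)\;.
\]
Together with~\eqref{eq:final} for $P$ and $P^\circ$, this contradicts~\eqref{eq:contra}.

\smallskip\noindent\emph{Case 2: $N\le C\beta^{3/2}$.} Then $\eps\ge c\sigma^3$, so that $\cE\to0$. We also have $h_0:=(\delta\vee\eps)/4\asymp\ell^2$, because $\beta=1$ forces $N\le C$. Write $p(h)=p_I(y_0,h)$. By Proposition~\ref{prop:short}, both $P$ and $P^\circ$ lie in
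\begin{equation}\label{eq:interval}
 [\,p(-m)-\cE,\ p(0)+\cE\,]\;.
\end{equation}
The drift $f-h_0$ satisfies our assumptions with $\delta-h_0\ge-\eps/4$ in place of $\delta$, and with a comparable value of $\ell$. As $N\e^{-c\beta}$ is bounded, \eqref{eq:rough} for this drift and Proposition~\ref{prop:short} show that $p(-h_0)\ge c$. On the other hand, $p(0)\le\e^{-\Lambda(I,0)}\le1-c\e^{-C\beta}$. Hence $\Psi=\Phi^{-1}\circ p$ satisfies
\[
 -C\le\Psi\le C\sqrt\beta\qquad\text{on }[-h_0,0]\;.
\]

Since $g$ is concave in $y$, the set of pairs $(B,h)$ for which $Y>-d$ on $I$ is convex. By Lemma~\ref{lem:Ehrhard}, $\Psi$ is concave, and so
\[
 0\le\Psi(0)-\Psi(-m)\le\frac m{h_0}\bigl[\Psi(0)-\Psi(-h_0)\bigr]\le C\frac{\sigma^2\sqrt\beta}{\ell^2}\;.
\]
The derivative of $z\mapsto\log(-\log\Phi(z))$ is bounded in absolute value by $\Phi'/(\Phi(1-\Phi))\le C(1+|z|)$. It follows that
\[
 \frac{\log p(-m)}{\log p(0)}=\exp\bigl\{\cO(\sigma^2\beta/\ell^2)\bigr\}=1+\cO(\ell)\;.
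\]
Finally, $p(-m)\ge c$, and $\cE\le\ell\,|\log p(0)|$ by~\eqref{eq:negl}. In view of~\eqref{eq:interval}, both $\log P$ and $\log P^\circ$ equal $(1+\cO(\ell))\log p(0)$. This again contradicts~\eqref{eq:contra}.
\end{proof}

\begin{remark}\label{rem:drop}
If~\eqref{eq:above} fails, it can be restored by cutting off $b$ smoothly above a small fixed positive value of $y$. For small $d$, the original and modified equations agree until the field exceeds $2d$. By Lemma~\ref{lem:barrier}, this has probability at most $\cE$. If $\eps\ge\sigma^3$, then~\eqref{eq:rough} gives $P\ge\e^{-C\sigma^{-5/3}}$ and $1-P\ge c\e^{-C\ell^3/\sigma^2}$ for the modified drift. The error $\cE$ is smaller than the product of these bounds by a factor $\e^{-c/\sigma^2}$. For $\eps\ge\sigma^3$, the theorems therefore hold without~\eqref{eq:above}.
\end{remark}

\appendix
\section{Some inequalities for Gaussian measures}\label{app}

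The first two statements are classical, and can be found in~\cite{Bog}.

\begin{lemma}[Fernique, Landau--Shepp]\label{lem:tail}
Let $X$ be an almost surely bounded, separable, centred Gaussian process, and let $v>0$ be the supremum of its variances. Then $z^{-2}\log\fP\{\sup X>z\}\to-1/(2v)$ as $z\to\infty$. In particular, $\E\exp\{c\sup X^2\}\le2$ for some $c>0$.
\end{lemma}

\begin{lemma}[Ehrhard~\cite{Ehr}]\label{lem:Ehrhard}
Let $\mu$ be a Gaussian measure on a separable Banach space. Let $K_h$, for $h$ in an interval, be convex Borel sets with $0<\mu(K_h)<1$ and $(1-\theta)K_h+\theta K_{h'}\subset K_{(1-\theta)h+\theta h'}$ for $\theta\in[0,1]$. Then $\Phi^{-1}(\mu(K_h))$ is concave in $h$, and hence so is $\log\mu(K_h)$.
\end{lemma}

An event defined in terms of the path of $B$, or of the stochastic convolution, is called \emph{increasing} if it is preserved when a bounded non-negative function is added to the white noise.

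\begin{lemma}[Harris inequality]\label{lem:Harris}
If $\mathcal A_1,\dots,\mathcal A_n$ are increasing, then $\fP(\bigcap_k\mathcal A_k)\ge\prod_k\fP(\mathcal A_k)$.
\end{lemma}

\begin{proof}
Divide the domain of the noise into dyadic cells. The noise is the sum of its cell averages, which are independent Gaussian variables, and of an independent remainder. The conditional probability of each $\mathcal A_k$, given these averages, is a non-negative non-decreasing function of them. By the inequality of Harris~\cite{Harris} for independent variables, the expectation of the product of these functions is at least the product of their expectations. Refine the cells and apply the martingale convergence theorem.
\end{proof}

\end{document}
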